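\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[top=0.8in, bottom=0.9in, left=0.9in, right=0.9in]{geometry}

\newcommand{\spm}{\mbox{$S\!P\!M$}}
\newcommand{\key}{\mathit{key}}
\def\calV{\mathcal{V}}
\def\calF{\mathcal{F}}
\def\calM{\mathcal{M}}
\def\calS{\mathcal{S}}

\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\textbf{Proof:}}\rm}{\hfill $\Box$ \rm\bigskip}

\title{A Simpler Optimal Algorithm for Euclidean Shortest Paths in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-0.3in}
\begin{abstract}
Consider $h$ pairwise disjoint polygonal obstacles in the plane with $n$ vertices in total. Wang [STOC 2021, J.~ACM 2023] proved that, once the free space is triangulated, the shortest path map of a source point can be built in $O(n+h\log h)$ time and $O(n)$ space. We give a simpler proof of this theorem. We index wavefronts by the last few subdivision edges they have crossed, which lets us move them without copying them. We also cut cells and wavefronts into parts of size $O(\log n)$, on which every geometric operation is done by brute force. The algorithm is deterministic. It needs no persistent data structure, no tentative prune-and-search, and no separate space reduction, and it does not call any earlier shortest path algorithm for domains with holes.
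\end{abstract}

\section{Introduction}
\label{sec:intro}

We are given $h$ pairwise disjoint polygonal obstacles with $n$ vertices in total. The {\em free space} $\calF$ is what remains of the plane when their interiors are removed. The {\em shortest path map} $\spm(s)$ of a source $s\in\calF$ groups the points of $\calF$ by the last vertex of their shortest paths from $s$. It has size $O(n)$, and it reduces shortest path queries from $s$ to point location.

Algorithms that search the visibility graph~\cite{GM} need quadratic time in the worst case. The faster algorithms simulate a wavefront spreading from $s$. Mitchell~\cite{Mitchell} obtained $O(n^{3/2+\epsilon})$ time in this way. Hershberger and Suri~\cite{HS} guided the wavefront by a {\em conforming subdivision} and obtained $O(n\log n)$ time and space, and Wang~\cite{Wang21} lowered the space to $O(n)$. Wang~\cite{Wang23} then achieved the optimal $O(n+h\log h)$ time and $O(n)$ space, given a triangulation of $\calF$. Chan~\cite{Chan} recently showed that the triangulation can be found in $O(n+h\log h)$ time as well.

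To our knowledge, the proof in~\cite{Wang23} is the only one known for this bound. It redevelops the Hershberger--Suri algorithm with convex chains in place of vertices, following the treatment of curved obstacles in~\cite{HSY}. Each wavefront is copied toward several edges. This requires persistent trees, a charging argument that compares the simulated events with those of the true map, and the snapshot technique of~\cite{Wang21} to recover linear space. The chains may be long, which requires three prune-and-search routines based on~\cite{KS} and a second charging argument for tracing bisectors. Non-convex obstacles require one more wavefront algorithm.

\subsection{Our result}

We reprove Wang's theorem, with the same bounds (Theorem~\ref{thm:main}), without any of those ingredients. We rely on three standard tools, stated in Section~\ref{sec:pre} and also used in~\cite{Wang23}: linear-time algorithms for simple polygons, the extended corridor structure, and the conforming subdivision of a {\em point set}. Two changes account for the simplification.

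\paragraph{Moving wavefronts.}
We keep one wavefront for each sequence of at most $K$ consecutive subdivision edges, where $K$ is a constant. A Dijkstra-like rule processes each sequence once, in an order that every shortest path respects. Processing a wavefront consumes it, and its parts go to the next sequences. Each step creates $O(1)$ objects, and all further work is paid for by deleting objects. The time and space bounds both follow from this count.

\paragraph{Using brute force.}
We can afford $O(h+n/\log n)$ steps of $O(\log n)$ time each. We therefore cut the cells and the wavefronts into parts of size $O(\log n)$, so that any linear-time routine on $O(1)$ parts costs one step. Only binary search needs more care. For it, each part of a wavefront carries one ray that can be tested in constant time.

\paragraph{Borrowed ideas.}
Ordering edges by distance and length, starting artificial wavelets at their endpoints, distinguishing paths by the edges they cross, and building the map only where a wavefront changes are ideas from~\cite{HS}. Treating a chain as one object comes from~\cite{HSY,Wang23}. From~\cite{Wang23} we also take the use of the corridor structure, the filing of events by point location, and the treatment of a canal as two bays. Wavefronts are split and merged across triangles in~\cite{PL,Oh}, and searching by shortest paths to Voronoi vertices appears in~\cite{GMWW}. Cutting chains to logarithmic length is a common device (e.g.,~\cite{Chan}).

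\paragraph{Outline.}
Section~\ref{sec:pre} collects the tools. Section~\ref{sec:ocean} builds the map in the part of $\calF$ called the ocean. Section~\ref{sec:general} extends it to the rest of $\calF$ by the same procedures.

\section{Preliminaries}
\label{sec:pre}

We use the real RAM, with exact solution of equations of constant degree. We regard $s$ as a point obstacle, and until Section~\ref{sec:together} we restrict $\calF$ to a box around the obstacles. Let $d(x)$ be the geodesic distance from $s$ to $x$ in $\calF$, and let $d_c$ be the geodesic distance inside a simple polygon $c$. Set
$$m=h+\lceil n/\log n\rceil \qquad\text{and}\qquad k=\lceil n/m\rceil .$$
Then $k=O(\log n)$, $n/k\le m$, and $mk=O(n)$. Also $m\log n=O(n+h\log h)$, because either $h\le\sqrt n$ or $\log n<2\log h$. So we may perform $O(m)$ operations that each take $O(\log n)$ time and keep $O(k)$ space.

A {\em cone} with {\em apex} $u$ is a function $x\mapsto\omega+|ux|$. The {\em map} of a function made of cones is the subdivision into maximal regions on which it is one cone, each labeled with that cone. Thus $\spm(s)$ is the map of $d$. A {\em distance function} on $c$ with {\em source} $A\subseteq\partial c$ is a function, made of cones, of the form
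$$D(x)=\min_{p\in A}\,\bigl(w(p)+d_c(p,x)\bigr).$$
A path that attains the minimum is {\em optimal} for $D$.

A {\em funnel} with base $I$ is a possibly degenerate polygon bounded by a segment $I$ and two inward-convex chains from a common vertex. A {\em funnel function} on $I$ is a constant plus the geodesic distance from that vertex. It is convex and differentiable, and its pieces are cones. It is either linear with slope $\pm1$, or its slope stays strictly between $-1$ and $1$.

We use the following known results.

\begin{description}
\item[(T1) Simple polygons.]
A simple polygon can be triangulated in linear time~\cite{Chazelle}. A subdivision into simple polygons can then be prepared in linear time for logarithmic-time point location~\cite{K83}. If $w$ is a funnel function on part of an edge of $c$, the map of its distance function can be computed in time linear in the sizes of $w$ and $c$, and its restriction to any other edge is a funnel function~\cite{GHLST}.

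\item[(T2) The extended corridor structure~\cite{KMM,CW}.]
Given a triangulation, $\calF$ can be partitioned in $O(n)$ time into an {\em ocean} $\calM$ containing $s$, some {\em bays}, and $O(h)$ {\em canals}. A bay (resp., canal) is a simple polygon that can be entered only through one (resp., two) of its edges. These edges lie on $\partial\calM$ and are called {\em gates}. Each canal contains a {\em corridor path} between endpoints of its two gates. Shortest paths between points of $\calM$ stay in $\calM$ and the corridor paths. The boundary $\partial\calM$ consists of $O(h)$ convex chains, each with $O(1)$ total turning.\footnote{Only $O(1)$ chains and corridor paths end at any one point. Indeed, two wedges of $\calM$ at a vertex are at least $\pi$ apart, or a shortest path between them would leave $\calM$; and a corridor path ends only where its corridor has an angle of at least $\pi$.}

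\item[(T3) The conforming subdivision of a point set~\cite[Section 2]{HS}.]
For $N$ points, one can compute in $O(N\log N)$ time and $O(N)$ space a subdivision of an enclosing square into $O(N)$ axis-parallel squares and square annuli, each with $O(1)$ edges. Each point is interior to a square face of its own. For each edge $g$, only $O(1)$ faces come within distance $|g|$ of $g$.
\end{description}

\begin{observation}\label{obs:cross}
Suppose the sources of distance functions $D$ and $D'$ lie in non-overlapping arcs $A$ and $A'$ of $\partial c$. Then $D-D'$ is nondecreasing along either arc of $\partial c$ that leads from $A$ to $A'$.
\end{observation}
\begin{proof}
If $x$ precedes $y$, an optimal path from $A$ to $y$ meets an optimal path from $A'$ to $x$. Exchanging their tails gives $D(x)+D'(y)\le D(y)+D'(x)$.
\end{proof}

This argument is topological, so it also applies to polygons glued in a row, even if they overlap in the plane or are joined at single points.

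\begin{observation}\label{obs:cut}
A simple polygon with $N$ vertices and $j$ marked edges can be cut in linear time, along $O(j+N/k)$ diagonals that also become marked, into polygons with $O(k)$ vertices, each of which is a triangle or has at most two marked edges.
\end{observation}
\begin{proof}
Cut the dual tree of a triangulation into $O(1+N/k)$ subtrees of size $O(k)$. Then cut out each triangle at which the subtree connecting the marked edges branches.
\end{proof}

The next lemma is Kirkpatrick's method for merging Voronoi diagrams~\cite{K79}.

\begin{lemma}\label{lem:min}
Given the maps, of total size $N$, of two distance functions $D$ and $D'$ on $c$, the map of $\min\{D,D'\}$ can be computed in $O(N)$ time.
\end{lemma}
\begin{proof}
Each face is swept by segments of optimal paths that start on $\partial c$ and point away from its apex. Cut the face along those segments that pass through its vertices, called {\em spokes}. This gives $O(N)$ sectors with $O(1)$ sides each.

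Break ties by adding an infinitesimal to $D'$. The set $Z=\{D=D'\}$ then consists of disjoint curves that avoid all vertices. Since $D'$ is 1-Lipschitz, $D-D'$ is nondecreasing along each optimal path of $D$, and symmetrically. So $Z$ crosses each spoke at most once, and a point won by either function is joined to $\partial c$ by a path won by that function. In particular, $Z$ has no closed curve. It has $O(N)$ ends on $\partial c$, and each end adds $O(1)$ faces, so the new map has size $O(N)$ by Euler's formula.

Find the ends by scanning $\partial c$, and trace each curve through the sectors of both maps. Every step crosses a spoke or produces a vertex of the new map.
\end{proof}

\section{The ocean}
\label{sec:ocean}

In this section we compute the map of $d$ in $\calM$. All paths stay in $\calM$ and the corridor paths.

\subsection{Computing a subdivision of the ocean}

We cut $\calM$ into polygonal {\em cells}, and each corridor path is a cell too. Cells communicate through {\em doors}. A {\em segment door} is an edge shared by two polygonal cells. A {\em point door}, of length zero, joins an end of a corridor path to a cell that has this end as a vertex. The source $s$ is one more point door, which only leads into a cell with vertex $s$.

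A {\em route} is a sequence of directed doors, each leaving the cell that the previous one enters. It is a {\em walk} if no door is immediately followed by its reversal. A path {\em follows} a route $e_1,e_2,\ldots$ if it visits points $p_i\in e_i$ in order and, between $p_i$ and $p_{i+1}$, stays in the cell entered by $e_i$. A shortest path meets each door in a connected set. Hence a shortest path from $s$ to $x$ follows a walk that starts with $s$, repeats no door, and ends in any prescribed cell containing $x$.

\begin{lemma}\label{lem:sub}
In $O(m\log n)$ time and $O(n)$ space we can construct $O(m)$ cells with $O(1)$ doors each. Every polygonal cell has $O(k)$ vertices, and is a triangle or has at most two segment doors. Some doors, including all point doors, are designated as {\em main}, and there is a constant $C$ with the following properties. If a path follows a route in which no door occurs more than twice, then
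\begin{enumerate}
\item[(a)] among any $C$ consecutive doors of the route, one is main;
\item[(b)] between main doors $e$ and $f$ that are at least $C$ positions apart, the path has length greater than $4\max\{|e|,|f|\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose axes not parallel to any edge of $\partial\calM$. Cut $\partial\calM$ into $O(m)$ $xy$-monotone {\em arcs} that have at most $k$ edges each and meet only at their ends. Let $\calV$ consist of $s$ and the ends of the arcs and corridor paths, and let $\calS$ be the subdivision (T3) of $\calV$. Divide each edge of $\calS$ into four equal parts. Cut each annulus into four rectangles, and cut each square containing a point of $\calV$ into four rectangles at that point. Call the resulting vertices {\em nodes}.

\medskip\noindent{\em Pieces.}
A {\em piece} is a component of the intersection of the interiors of $\calM$ and a rectangle. An arc that enters a rectangle crosses it once, between different sides. So a piece is a simple polygon bounded by parts of arcs and by {\em gaps}, which are maximal node-free segments of the rectangle's boundary in the interior of $\calM$. Any two gaps of a piece are separated along that boundary by a node. Hence a piece has $O(1)$ gaps and $O(k)$ vertices.

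A {\em lane} is a piece with no node and two gaps. Any other piece without a node has gaps on at least three sides. One of these gaps lies between two arcs that cut off the two corners of its side. All arcs crossing that side before the gap have slopes of one sign, and all arcs after it have slopes of the other sign. So each rectangle has $O(1)$ pieces that are not lanes.

\medskip\noindent{\em Cells.}
Select all pieces that are not lanes, and all lanes reachable from them without leaving a face of $\calS$. Consecutive lanes run between the same two arcs, and an arc meets each rectangle once, so $O(1)$ pieces are selected per face. Their gaps become doors, and those on edges of $\calS$ are main. Cut each selected piece by Observation~\ref{obs:cut}, which adds $O(1)$ doors that are not main. The remaining lanes join up into cells, each bounded by two arcs and two main doors.

Each face of $\calS$ meets $O(1)$ doors. Consecutive doors of a route that are not main lie inside the same face, which gives (a). By (T3), only $O(1)$ doors come within distance $4|e|$ of a main door $e$, which gives (b).

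\medskip\noindent{\em Construction.}
Sweep an axis-parallel line over the arcs, keeping those it crosses in a balanced tree. As in~\cite{HM}, each arc has a pointer to its current edge, advanced only when the arc is consulted. A sweep with $O(m)$ searches then takes $O(n+m\log m)$ time. One sweep in each direction finds the gaps at all nodes. On each rectangle side whose first and last arcs have slopes of different signs, it also finds a sign change by binary search. This gives $O(1)$ candidates per rectangle, among them all pieces that are not lanes.

Trace the candidates, and then the selected lanes, in $O(1)$ rounds. A round follows $O(m)$ arcs in $O(k)$ time each and finds the far ends of $O(m)$ gaps by two sweeps. Finally, sorting the door endpoints along the arcs yields the remaining cells.
\end{proof}

We prepare the cells for point location by (T1).

\subsection{Wavefronts and their representation}

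Let $e$ be a directed segment door. Left and right are as seen when crossing it. A {\em wavefront} on $e$ is a continuous function $w$ on $e$, divided into {\em runs}. A run $\alpha$ is a funnel function with at most $k$ pieces on an interval $I_\alpha$ of positive length, with its funnel behind $e$. We require that the derivative of $w$ never jumps upward.

It follows that a stretch of slope $\pm1$ reaches an end of $e$, and we always keep such a stretch as one run. Runs other than the first and the last are {\em interior}. The {\em ray} of a run at $p\in I_\alpha$ starts at $p$ and points away from the apex of the run's cone there. On a point door, a wavefront is a number and counts as one run.

We keep the runs in a balanced tree that supports split and concatenation. The first and last runs are stored explicitly. An interior run is stored in a form that needs no update while the wavefront moves straight ahead.

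Let $\alpha,\beta,\gamma$ be consecutive runs on a door $e'$. Ignoring all obstacles, define
$$E_\alpha(x)=\min_{p\in I_\alpha}\,\bigl(w(p)+|px|\bigr),$$
and define $E_\beta$ and $E_\gamma$ likewise. For $x$ beyond the line of $e'$, the minimizer $p$ is unique by strict convexity, and if $x$ is on a ray of $\alpha$ then $p$ is the start of that ray. Hence {\em an optimal segment of a run never crosses a ray of the same run}.

Fix a box $B$ with $\calF$ in its interior. The {\em tile} $R_\beta$ is the region of $B$ beyond the line of $e'$ in which $E_\beta\le\min\{E_\alpha,E_\gamma\}$, stored with the map of $E_\beta$. The inequality is strict in the interior of the tile, and the tile is a union of initial segments of rays of $\beta$. By (T1) and Lemma~\ref{lem:min}, it can be computed in $O(k)$ time.

If the tile reaches $\partial B$, its {\em tip} is any point where it does. Otherwise its boundary passes from ties with $\alpha$ to ties with $\gamma$, and the tip is a point where all three runs tie. The {\em witness} of $\beta$ is the part of a ray of $\beta$ that leads to the tip. By point location, we {\em file} the tile in the at most two cells that contain a final stretch of the witness.

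The tile is {\em valid} on a later door $e$ if $\alpha,\beta,\gamma$ are still consecutive there, and each is obtained by following some of its rays from $e'$ until they cross $e$ forward. The functions $E_\alpha,E_\beta,E_\gamma$ stay as they were on $e'$, so they agree with the wavefront on the current intervals. Every interior run will always have a valid tile.

\begin{lemma}\label{lem:tile}
If the tile of $\beta$ is valid on $e$, then $R_\beta\cap e$ is the current interval $I_\beta$, and the witness crosses $I_\beta$ before it reaches the tip.
\end{lemma}
\begin{proof}
This is clear for $e=e'$. Otherwise let $I_\beta=[z,z']$. Let $a$ and $b$ be the segments from $e'$ to $z$ along rays of $\alpha$ and $\beta$. With $e'$ they bound a possibly degenerate triangle. Since $E_\alpha(z)=E_\beta(z)$ and both functions are 1-Lipschitz, $E_\alpha\le E_\beta$ on $a$ and $E_\beta\le E_\alpha$ on $b$.

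Let $x\in e$ be left of $z$ and beyond the line of $e'$. The optimal segment of $\beta$ to $x$ cannot cross the ray containing $b$, so it starts in the triangle and leaves through $a$. Replacing its first part by a part of $a$ and straightening gives $E_\alpha(x)<E_\beta(x)$. Symmetrically, $E_\beta<E_\alpha$ to the right of $z$. The same argument at $z'$ proves the first claim.

Let $Q$ be the convex quadrilateral bounded by $e'$, $a$, $I_\beta$, and the ray of $\gamma$ to $z'$. A ray of $\beta$ that stays in $R_\beta$ can leave $Q$ only through $I_\beta$. So it suffices to show that the tip is not in $Q$. If it were, all three runs would tie there. The ray of $\beta$ to the midpoint of $I_\beta$ splits $Q$, and $\beta$ is strictly best along it. The optimal segments of $\alpha$ and $\gamma$ to the tip start in $Q$ on opposite sides of this ray, so one of them meets it. At the meeting point that run is at least as good as $\beta$, a contradiction.
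\end{proof}

Thus any run can be read from its tile in $O(k)$ time. A wavefront can be evaluated at a point in $O(\log n)$ time, since a binary search among the witnesses leaves only two runs to read.

\subsection{The wavefront merging and propagation procedures}
\label{sec:ops}

Both procedures consume their input. Each ends by making a new tile for every interior run that is new, is next to a new run, or has lost a neighbor.

\paragraph{Merging.}
The input is two wavefronts $w_1,w_2$ on $e$ such that $w_1-w_2$ is nondecreasing from left to right. The output is $\min\{w_1,w_2\}$. Scan the runs of $w_1$ from the right as long as $w_1\ge w_2$ at their left ends. Scan those of $w_2$ from the left as long as $w_1<w_2$ at their right ends. Then delete the runs passed over. Unless one wavefront has disappeared, the point where the minimum switches lies in both runs at which the scans stopped. Cut these two runs there, count them as new, and concatenate the trees.

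\paragraph{Propagation.}
The input is a wavefront on a door $e$ entering a cell $c$. Let $D$ be its distance function on $c$. The output is the restriction of $D$ to each other door of $c$. For a corridor path we just add its length, so let $c$ be a polygon.

We have $D=\min_\alpha D_\alpha$, where $D_\alpha$ is the distance function of the run $\alpha$. Each $D_\alpha$ can be computed in $O(k)$ time. It is a funnel function on every other segment door, so the derivative of $D$ along such a door never jumps upward. Let $\Gamma$ be the rest of $\partial c$, traversed from the left end of $e$ to the right end. By Observation~\ref{obs:cross},
\begin{equation}\label{eq:mono}
D_\alpha-D_\beta \text{ is nondecreasing along $\Gamma$ whenever $\alpha$ is left of $\beta$.}
\end{equation}

\medskip\noindent{\em Step 1: Prune.}
To {\em test} a run $\beta$, we look for a point $y_\beta\in\Gamma$ at which it is strictly better than its neighbors. This takes $O(k)$ time. If there is no such point, we delete $\beta$, which does not change $D$ on $\Gamma$, and test its former neighbors. We start by testing the first run, the last run, and the runs whose tiles are filed in $c$. To see whether a filed tile belongs to the present wavefront, we climb to the root of its tree.

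A run $\beta$ that is never tested has such a point too. It still has its original neighbors $\alpha$ and $\gamma$. By Lemma~\ref{lem:tile}, its witness crosses $I_\beta$ and then leaves $c$ before the tip. So does a nearby ray through the interior of $R_\beta$. Where this ray first meets $\Gamma$, we have $D_\beta=E_\beta<E_\alpha\le D_\alpha$, and likewise for $\gamma$.

By (\ref{eq:mono}), the points $y_\beta$ of the surviving runs are in order along $\Gamma$, and $\beta$ is strictly better at $y_\beta$ than all other survivors. It also follows that $D_\beta=D$ at any point of $\Gamma$ where $\beta$ is at least as good as its neighbors.

\medskip\noindent{\em Step 2: Split.}
This step applies when $c$ is a triangle with two more segment doors, which meet at a vertex $v$. A single run is simply given to both. Otherwise, for any run $\beta$ we can find in $O(1)$ time a point $x_\beta\in\Gamma$ with $D_\beta=D$. Use the ends of $\Gamma$ for the first and last runs, $y_\beta$ for the other tested runs, and the point where the witness leaves $c$ for the rest. Binary search finds consecutive runs $\beta,\gamma$ with $v$ between $x_\beta$ and $x_\gamma$. By (\ref{eq:mono}), the left door needs only the runs up to $\gamma$, and the right door only those from $\beta$ on. Split the tree, giving each part new copies of these two runs.

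\medskip\noindent{\em Step 3: Trim.}
For each outgoing segment door $f$, delete the first run as long as it is nowhere on $f$ strictly better than the second. Do the same at the other end. Now each remaining run is strictly best somewhere on $f$, and the runs divide $f$ into intervals in order. Compute the first and last runs on $f$ explicitly. They have $O(k)$ pieces, so we cut them into $O(1)$ new runs.

If there is no outgoing segment door, this step deletes all runs. The value at a point door is attained by a run that is deleted in this step or is first or last on a door, and we try all of these.

\begin{lemma}\label{lem:straight}
Let $\beta$ be neither first nor last among the runs that remain for $f$, and let $x$ be in its closed interval on $f$. The optimal path of $\beta$ to $x$ runs along a ray of $\beta$ and meets $\partial c$ only at an interior point of $e$ and an interior point of $f$.
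\end{lemma}
\begin{proof}
Suppose the path touches the closed part of $\Gamma$ before $f$. Its portion up to that point separates the earlier runs from $f$, so each of their paths to $f$ meets this portion. The portion is optimal for $D$. Hence no earlier run is strictly better than $\beta$ anywhere on $f$, contrary to Step 3. The part of $\Gamma$ after $f$ is symmetric.

So the path avoids all vertices of $c$, and is a segment from an interior point $p$ of $e$. This point minimizes $w(p)+|px|$. As the derivative of $w$ does not jump upward, $w$ is differentiable at $p$ and the derivative of the sum is zero. This says that $x$ is on the ray at $p$.
\end{proof}

Consequently every tile that we do not replace is valid on its new door.

\begin{lemma}\label{lem:cost}
Starting from wavefronts with $j$ runs in total, perform $N$ merges and propagations, $O(1)$ of them through any one cell. This creates $O(j+N)$ tiles and takes $O((j+N)\log n)$ time and $O((j+N)k)$ space.
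\end{lemma}
\begin{proof}
An operation creates $O(1)$ runs, so $O(j+N)$ runs are ever deleted. An operation that deletes $r$ runs makes $O(1+r)$ tiles. It takes $O((1+r)\log n)$ time, plus $O(\log n)$ for each tile filed in its cell if it is a propagation. Each tile is examined in this way $O(1)$ times.
\end{proof}

\subsection{The wavefront expansion algorithm}
\label{sec:algo}

Let $K=2C$. A {\em state} is a walk of at most $K$ doors, at least one of which is main. There are $O(m)$ states. Each has an {\em inbox} of wavefronts on its last door. For each main door $e$, fix an endpoint $a_e$. Initially all main doors are {\em closed}, $\key(s)=0$, and all other keys are $\infty$. We repeat the following round while some door is closed.

\begin{enumerate}
\item Open the closed door $e$ of smallest key. For each direction of $e$, put the wavefront $p\mapsto \key(e)+|e|+|a_ep|$ into the inbox of the state $(e)$.

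\item Take the states that contain $e$ and no closed door, in increasing order of the number of doors after the first occurrence of $e$. {\em Process} each such state $\sigma$ as follows, unless its inbox is empty. Merge the inbox into one wavefront $w_\sigma$, and propagate it through the next cell. For each resulting wavefront $w$, on a door $f$:
\begin{enumerate}
\item if $f$ is closed, set $\key(f)=\min\{\key(f),\,w(a_f)-|f|\}$;
\item append $f$ to $\sigma$, and drop the first door if there are now more than $K$. If the result is an unprocessed state, put $w$ into its inbox. Otherwise discard $w$.
\end{enumerate}
\end{enumerate}

The merges meet the condition of Section~\ref{sec:ops}. A state with fewer than $K$ doors receives at most one wavefront. For a state $(e_1,\ldots,e_K)$, glue in a row the cells that these doors leave. Each wavefront in the inbox is the restriction of a distance function on this polygon. Its source is either a door $e_0$ of the first cell, if it comes from $(e_0,\ldots,e_{K-1})$, or the point $a_{e_1}$, if it comes from $(e_1,\ldots,e_{K-1})$. These $O(1)$ sources do not overlap, so Observation~\ref{obs:cross} applies when we merge in boundary order.

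Each state is processed once. By Lemma~\ref{lem:cost}, the algorithm creates $O(m)$ tiles and takes $O(m\log n)$ time and $O(n)$ space.

Every value of a wavefront is the length of some path from $s$. Thus $\key(e)+|e|\ge d(a_e)$, and
\begin{equation}\label{eq:lower}
\key(e)\ge d(p)-2|e| \quad\text{for all } p\in e .
\end{equation}

We next show that no shortest path is lost, and that the same holds for nearly shortest paths. Consider a path that follows a walk $e_1=s,e_2,\ldots$ and reaches $p_t\in e_t$ with length $\ell_t$. Call it {\em good} if no door occurs more than twice, and $\ell_t\le d(p_t)+2|e_t|$ whenever $e_t$ is main. Shortest paths are good. Let $\sigma_t$ consist of the last $\min\{t,K\}$ doors of $e_1,\ldots,e_t$. It is a state by Lemma~\ref{lem:sub}(a).

\begin{lemma}\label{lem:good}
For a good path, the states $\sigma_1,\sigma_2,\ldots$ are processed in this order. Consequently $w_{\sigma_t}(p_t)\le\ell_t$ for all $t$.
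\end{lemma}
\begin{proof}
Assume that $\sigma_1,\ldots,\sigma_j$ are processed in order. We claim that if $e_i$ and $e_t$ are main and $i+C\le t\le j$, then $e_i$ is opened before $e_t$. Suppose not. At the moment $e_t$ is chosen, let $e_l$ be the first closed door of the walk, so $l\le i$. The states $\sigma_1,\ldots,\sigma_{l-1}$ have been processed, and wavefronts are 1-Lipschitz, so $\key(e_l)\le\ell_l$. By (\ref{eq:lower}) and Lemma~\ref{lem:sub}(b),
$$\key(e_t)\ge d(p_t)-2|e_t|\ge\ell_t-4|e_t|>\ell_l\ge\key(e_l),$$
which contradicts the choice of $e_t$.

Let $e$ be the main door of $\sigma_j$ that is opened last. If $\sigma_{j+1}$ drops the first door of $\sigma_j$, then $\sigma_j$ has $2C$ doors and one of the last $C$ is main. By the claim, the dropped door is not $e$. So in every case $\sigma_{j+1}$ contains $e$, with one more door after its first occurrence. It is therefore processed after $\sigma_j$, in the same round or a later one.
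\end{proof}

When a door $e$ is chosen, consider a shortest path to a point $p\in e$ and a walk for it that includes $e$. The first closed door of this walk has key at most $d(p)$. Hence the final key satisfies
\begin{equation}\label{eq:upper}
\key(e)\le d(p) \quad\text{for all } p\in e .
\end{equation}

\subsection{Computing the shortest path map in the ocean}
\label{sec:map}

By Lemma~\ref{lem:good}, in each cell $d$ is the minimum of $D_\beta$ over the runs $\beta$ of the $O(1)$ wavefronts that enter it. We cannot look at all these runs, because a run may cross many cells. We show that a tile is already part of the final map, except near the two ends of its life.

Suppose a tile of $\beta$, with neighbors $\alpha$ and $\gamma$, is used in exactly the successive wavefronts $w_{\sigma_1},\ldots,w_{\sigma_L}$. Let $e_t$ now denote the last door of $\sigma_t$, and $c_t$ the cell it enters. We call $\beta$ {\em settled} in $\sigma_t$ if $K\le t\le L-5K$. The {\em core} of the tile is its part in the cells $c_t$ for these $t$. A run of $w_\sigma$ that is not settled in $\sigma$ is {\em active} there; this includes the first and last runs. There are $O(m)$ active runs in total over all states.

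\begin{lemma}\label{lem:core}
Suppose $\beta$ is settled in $\sigma_t$, and let $x\in c_t$. Then $x$ is in the core if and only if $D_\beta(x)=d(x)$. In this case $d(x)=E_\beta(x)$, and every shortest path to $x$ ends by crossing the doors of $\sigma_t$.
\end{lemma}
\begin{proof}
Let $r$ be the ray of $\alpha$ that reaches the midpoint of its interval on $e_L$. It crosses each $e_i$ at a point $p_i$, and the values $\ell_i=w_{\sigma_i}(p_i)$ grow at unit rate along it. Define $r'$ in the same way for $\gamma$.

\medskip\noindent{\em The ray $r$ is nearly shortest.}
Let $e_i$ be main, with $i\le L-K$. The wavefront started when $e_i$ is opened has value at most $d(p_i)+2|e_i|$ at $p_i$, by (\ref{eq:upper}). It passes through the states $(e_i),(e_i,e_{i+1}),\ldots,\sigma_{i+K-1}$, which are processed in order because each extends the previous one. Comparing values at $p_{i+K-1}$ gives $\ell_i\le d(p_i)+2|e_i|$.

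\medskip\noindent{\em The ray $r$ is shortest up to $e_{L-3K}$.}
Take a shortest path to $q=p_{L-3K}$, with a walk ending in $c_{L-3K}$, and continue it along $r$ to $p_{L-K}$. By the previous step this path satisfies the conditions for a good path, except that its route may turn back at $q$. That is, for some $j$, its first $j$ doors after $q$ may reverse its last $j$ doors before $q$.

We have $j<K$. Otherwise some main door $g$ is crossed twice, at least $C$ positions apart. By Lemma~\ref{lem:sub}(b), the length at the second crossing then exceeds $d$ by more than $3|g|$, which is impossible. Remove these $2j$ crossings by a shortcut along the outermost of the $j$ doors. The result is a good path whose last $K$ doors form $\sigma_{L-K}$. Lemma~\ref{lem:good} gives $\ell_{L-K}\le d(q)+|qp_{L-K}|$, and so $\ell_{L-3K}=d(q)$. The same holds for $r'$.

\medskip\noindent{\em Between the two rays.}
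Let $Q$ be the convex quadrilateral bounded by $r$, $r'$, $e_1$, and $e_{L-3K}$. By Lemma~\ref{lem:straight}, it lies in the interior of $\calM$, contains no vertex of a cell, and is cut by the doors $e_i$ in order. As in Lemma~\ref{lem:tile}, the core lies strictly between $r$ and $r'$.

Let $\pi$ be a shortest path to a point $x\in c_t$ strictly between the rays. It cannot meet $r$ or $r'$ before $e_{L-3K}$, since that would give a shortest path bending at an interior point of $\calM$. Nor can it enter $Q$ through $e_{L-3K}$. If it did, $\pi$ and $r$ would cross the same $2K$ doors in opposite orders. Two of these, $f$ and $g$, are main and at least $C$ positions apart. Then $d$ would increase by more than $4\max\{|f|,|g|\}$ both from $f$ to $g$ and from $g$ to $f$, although it varies along a door by at most the door's length.

So $\pi$ enters through $e_1$ and goes straight to $x$. By Lemma~\ref{lem:good}, $w_{\sigma_t}=d$ where $\pi$ crosses $e_t$, and this point belongs to $\alpha$, $\beta$, or $\gamma$. Thus $d(x)\ge\min\{E_\alpha,E_\beta,E_\gamma\}(x)$. Equality holds, because the three optimal segments to $x$ lie in $Q$ and so are feasible. It follows that $d=E_\beta=D_\beta$ on the core.

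Conversely, let $D_\beta(x)=d(x)$. The optimal path of $\beta$ to $x$ is the end of a shortest path, so it stays between the rays. Then $E_\beta(x)\le D_\beta(x)=\min\{E_\alpha,E_\beta,E_\gamma\}(x)$, and $x$ is in the core.
\end{proof}

In particular, the cores have disjoint interiors, since a shortest path to an interior point determines both the state and the run. For the active runs we use the usual beach-line procedure~\cite{Fortune}, which here has no site events.

\begin{lemma}\label{lem:local}
For any $j$ runs of a wavefront entering a polygonal cell $c$, the map of the minimum of their distance functions can be computed in $O(j\log n)$ time and $O(jk)$ space.
\end{lemma}
\begin{proof}
Let $e$ and $\Gamma$ be as in Section~\ref{sec:ops}, and break ties by adding infinitesimals to the runs. Each run is best on its own interval, and its region is a union of optimal paths. The bisector of two runs is one curve from $e$ to $\Gamma$, by (\ref{eq:mono}) and the proof of Lemma~\ref{lem:min}. The two optimal paths to a point of this curve bound a geodesic triangle with $e$, so they meet at an angle less than $\pi$. Hence the value increases along the bisector away from $e$. Therefore a region that does not reach $\Gamma$ ends at a vertex where the regions on its two sides meet, and all regions between those two have ended by that value.

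Keep the runs in a list. For every three consecutive runs, compute their map in $O(k)$ time by Lemma~\ref{lem:min}. If the middle region ends at a vertex, put this vertex into a priority queue. Repeatedly take the vertex of smallest value, delete its middle run, and update the two neighbors.

A run's true region lies inside its region among any three runs, so no queued vertex comes earlier than the true end of its run. Also, the next true vertex belongs to three consecutive runs and so is in the queue. Hence we find exactly the true vertices. Each of the $O(j)$ curves separating two regions is then copied, with its cones, from the map of its two runs in $O(k)$ time.
\end{proof}

\begin{lemma}\label{lem:ocean}
The map of $d$ in $\calM$ can be computed in $O(m\log n)$ time and $O(n)$ space.
\end{lemma}
\begin{proof}
Run the expansion algorithm, keeping every tile with its first and last states. Following the witness for $O(1)$ cells from both ends gives the core and the states in which the run is active. Run the algorithm again. This time, read from each $w_\sigma$ the active runs and their neighbors, which are $O(m)$ runs in total.

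For each polygonal cell $c$, let $G_c$ be the minimum of the distance functions of the runs read for $c$. We compute its map by Lemma~\ref{lem:local} for each of the $O(1)$ states entering $c$, followed by $O(1)$ uses of Lemma~\ref{lem:min}. These maps have total size $O(mk)=O(n)$.

We have $G_c\ge d$. At each point of $c$ some run attains $d$, and if that run is settled then the point is in its core. So $G_c=d$ outside the cores, and also on the cores of the settled runs that were read. The cores of a maximal sequence of settled runs form a band across $c$, and the two outermost runs of the sequence were read. Thus $G_c=d$ around both sides of the band, and each side is a chain of edges of the map of $G_c$ or a segment across one face. We locate the ends of the sides on $\partial c$ by binary search and cut the bands out.

The cores and the remaining parts of the cells partition $\calM$, and we have the map of $d$ on each. They meet along $O(m)$ curves, which are parts of doors and of sides of cores. We match these curves by sorting their endpoints. Then we glue the maps by walking along the curves, and erase each edge that has the same cone on both sides. This takes $O(n+m\log n)$ time.
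\end{proof}

\section{The whole free space}
\label{sec:general}

\subsection{Expanding the map into bays and canals}

There may be $\Theta(n)$ bays, so we first show that most of their gates are easy.

\begin{lemma}\label{lem:gates}
On the gates, $d$ consists of one funnel function per gate, plus $O(m)$ more in total.
\end{lemma}
\begin{proof}
The gates lie on the door-free stretches of cell boundaries, and a cell $c$ has $O(1)$ such stretches. Consider two states entering $c$. Glue to $c$ the cells left by the doors of their longest common suffix. The two wavefronts come from different doors of the earliest of these cells, or one comes from an endpoint of the first common door. By Observation~\ref{obs:cross}, their distance functions change order at most once along a stretch.

Within one state the runs are best in left-to-right order. Only active runs attain $d$ on the stretch, because cores do not touch $\partial\calM$. Hence all stretches together split into $O(m)$ parts, on each of which $d=D_\alpha$ for one run $\alpha$. This is a funnel function on each edge.
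\end{proof}

These funnel functions have $O(n)$ pieces in total, and we obtain them by scanning the maps computed in Lemma~\ref{lem:ocean}. The derivative of $d$ along a gate never jumps upward. Indeed, dragging the end of a shortest path along the gate gives a funnel function that touches $d$ from above. So $d$ on a gate is a wavefront once it is cut into runs.

\begin{lemma}\label{lem:bays}
The map of $d$ in all bays and canals can be computed in $O(m\log n)$ time and $O(n)$ space.
\end{lemma}
\begin{proof}
For a gate $g$ of a bay or canal $P$, let $D_g(x)=\min_{p\in g}(d(p)+d_P(p,x))$. In a bay, $d=D_g$. In a canal, $d$ is the minimum of two such functions, and Lemma~\ref{lem:min} applies. So it suffices to compute the map of each $D_g$.

If $d$ is one funnel function on $g$, then (T1) does this in linear time. By Lemma~\ref{lem:gates}, there are $O(m)$ other gates, and they carry $O(m+n/k)=O(m)$ runs in total. For each of them, cut $P$ into $O(1+|P|/k)$ cells by Observation~\ref{obs:cut}, where $|P|$ is the number of vertices. This gives $O(m)$ cells in total. Propagate the wavefront from $g$ through the tree of cells.

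Here every wavefront equals $D_g$ on its door, and optimal paths cross doors only in the direction away from $g$. So the proof of Lemma~\ref{lem:core} holds with $D_g$ in place of $d$, and its first two steps are not needed. The procedure of Lemma~\ref{lem:ocean} then gives the map of $D_g$. The total cost follows from Lemma~\ref{lem:cost}.
\end{proof}

\subsection{Putting things together}
\label{sec:together}

\begin{theorem}[Wang~\cite{Wang23}]\label{thm:main}
Given $h$ pairwise disjoint polygonal obstacles with $n$ vertices in total, a triangulation of their free space, and a source point $s$, one can build $\spm(s)$ in $O(n+h\log h)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
Compute the structure (T2), and apply Lemmas~\ref{lem:sub}, \ref{lem:ocean}, and~\ref{lem:bays}. Glue the maps along the gates in $O(n)$ time. This gives the map inside the bounding box in $O(m\log n)=O(n+h\log h)$ time and $O(n)$ space.

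The outside of the box consists of two half-strips to its left and right and two half-planes above and below it. We clip them by a symbolically large box and treat them in this order. Shortest paths enter each through one side, on which $d$ is already known and has $O(m)$ runs, as in Lemma~\ref{lem:gates}. Four uses of Lemma~\ref{lem:local} complete the map within the same bounds.
\end{proof}

As in~\cite{HS,Wang23}, point location in $\spm(s)$~\cite{EGS,K83} then gives $d(t)$ for a query point $t$ in $O(\log n)$ time. Following apices back to $s$ reports a shortest path in time proportional to its number of edges.

\end{document}
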